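\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\spn}{\operatorname{span}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Humps and unstable eigenvalues in fourth-order NLS]{Counting unstable eigenvalues in a fourth-order nonlinear Schr\"odinger equation from the shape of the soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the linearisation about an arbitrary soliton of the fourth-order cubic nonlinear Schr\"odinger equation. Under nondegeneracy hypotheses, Curran and Marangell bounded its number of real unstable eigenvalues from below in terms of two Morse indices $P$ and $Q$. For negative or zero quadratic dispersion we compute both indices for every soliton. If the profile has $n$ humps and $d$ dips, then $P=n+d$ and $Q=d$, and both kernels are simple. It follows that every $n$-hump soliton has at least $n-1$ real unstable eigenvalues. No spectral hypothesis is made, and the humps need not be far apart. For positive quadratic dispersion we obtain the same bound at large frequencies, and the bound $n-1-d$ at all admissible frequencies. As an application, a pure quartic soliton is spectrally stable if and only if it has one hump.
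\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optical pulses in a Kerr medium with negative quartic dispersion are described, after rescaling, by the fourth-order nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\psi_t=\psi_{xxxx}+\sigma_2\psi_{xx}-|\psi|^2\psi ,
\end{equation}
where $\sigma_2\in\{-1,0,1\}$ is the sign of the quadratic dispersion. By a \emph{soliton} we mean a solution $\psi=e^{i\beta t}\phi(x)$ whose profile is a nonzero real solution of
\begin{equation}\label{SWE0}
\phi''''+\sigma_2\phi''+\beta\phi-\phi^3=0
\end{equation}
homoclinic to the origin. Those with $\sigma_2=0$ are called \emph{pure quartic solitons}.

Once the tails oscillate, solitons are abundant. Besides trains of distant copies of a primary pulse, the continuation study of Bandara, Giraldo, Broderick and Krauskopf \cite{BGBK} found infinite families, symmetric and nonsymmetric, that wind many times around periodic orbits of \eqref{SWE0}. In these families the humps are packed closely together.

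Two rigorous results on their stability are closest to ours. Parker and Aceves \cite{PA}, building on the work of Sandstede \cite{San}, proved that $n$ sufficiently distant copies of the primary pulse produce $n-1$ pairs of real eigenvalues. Their theorem is perturbative, and it rests on spectral hypotheses about the primary pulse. Curran and Marangell \cite{CM} treated arbitrary solitons by means of the Maslov index. They bounded the number of real unstable eigenvalues from below in terms of the Morse indices of two selfadjoint operators, and identified these indices with numbers of conjugate points. (Abstract bounds of this type go back to Jones \cite{J} and Grillakis \cite{G}; see also \cite{KKS,CP}.) The conjugate points must still be counted for each soliton, and \cite[\S7]{CM} asks whether this can be done analytically. For the quadratic analogue of \eqref{SWE0}, Chardard, Dias and Bridges \cite{CDB} proposed a rule for the Maslov index of multi-pulses on the basis of computations.

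In this paper we show that, when $\sigma_2\le0$, both indices can be read off from the graph of $\phi$. We deduce that every multi-hump soliton is unstable. Such a conclusion should not be expected for general dispersion laws: linearly stable two-pulses have been found numerically for a fractional dispersion \cite{DDAK}.

\subsection{Statement of main results}

Throughout we assume that the origin is hyperbolic for \eqref{SWE0}. That is, $\beta>0$ if $\sigma_2\le 0$, and $\beta>1/4$ if $\sigma_2=1$. In the notation of \cite{CM}, the linearisation of \eqref{NLS} about a soliton is
\[
N=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix},\qquad
\begin{aligned}
L_-&=-\partial_x^4-\sigma_2\partial_x^2-\beta+\phi^2,\\
L_+&=-\partial_x^4-\sigma_2\partial_x^2-\beta+3\phi^2,
\end{aligned}
\]
where $L_\pm$ act in $L^2(\R)$ with domain $H^4(\R)$. Let $P$ and $Q$ be the numbers of positive eigenvalues of $L_+$ and $L_-$, with multiplicity, and put $n_+(N)=\sum_{\lambda>0}\dim\ker(N-\lambda)$. The soliton is \emph{spectrally stable} if $N$ has no spectrum in the open right half plane.

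The bound of \cite[Theorem 1.5]{CM} reads
\begin{equation}\label{CMbound}
n_+(N)\ge|P-Q-\mathfrak c| .
\end{equation}
It assumes that
\begin{equation}\label{simple}
\ker L_+=\spn\{\phi'\},\qquad \ker L_-=\spn\{\phi\},
\end{equation}
that $(\sigma_2,\beta)\ne(-1,1/4)$, and that two integrals $\mathcal I_1,\mathcal I_2$ are nonzero. Their signs determine $\mathfrak c\in\{-1,0,1\}$. We make none of these assumptions.

\begin{define}
A \emph{crest} is a local maximum point of $|\phi|$. A \emph{hump} is a crest at which $\phi^2\ge\beta$. A \emph{dip} is a critical point of $\phi$ that is not a crest. We write $n$ and $d$ for the numbers of humps and dips.
\end{define}

We will see that a dip is either a positive local minimum of $|\phi|$ or a triple zero of $\phi$, and that $d$ is finite. The threshold in the definition of a hump is immaterial when $\sigma_2\le0$, since every crest then has $\phi^2>4\beta/3$ or $\phi^2<\beta/20$ (Lemma \ref{lem:gap}).

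\begin{theorem}\label{thm:index}
Let $\phi$ be any soliton.
\begin{enumerate}
\item[(a)] If $\sigma_2\le0$, then \eqref{simple} holds, $d\le n-1$, and
\[
P=n+d,\qquad Q=d .
\]
\item[(b)] If $\sigma_2=1$, then $P\ge n+d$, $Q\ge d$ and $Q+\dim\ker L_-\le 2d+1$. There is an absolute constant $\beta_*$ such that $Q=d$ and $\ker L_-=\spn\{\phi\}$ whenever $\beta\ge\beta_*$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $\sigma_2\le0$, or that $\sigma_2=1$ and $\beta\ge\beta_*$. Then every soliton with $n$ humps satisfies
\begin{equation}\label{main}
n_+(N)\ge n-1 .
\end{equation}
In particular, every multi-hump soliton is spectrally unstable. For the remaining parameter values, $n_+(N)\ge n-1-d$.
\end{theorem}

The next statement gives a class of solitons for which \eqref{main} is an equality.

\begin{cor}\label{cor:PQS}
For a pure quartic soliton without dips, the spectrum of $N$ in the open right half plane is real and $n_+(N)=n-1$. An arbitrary pure quartic soliton is spectrally stable if and only if $n=1$.
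\end{cor}

\begin{rem}
Theorem \ref{thm:index}(a) proves Hypothesis 1.1 of \cite{CM} for every soliton with $\sigma_2\le0$. It evaluates the right side of \eqref{CMbound} as $n-\mathfrak c$, and the conjugate point counts of \cite[Theorem 1.3]{CM} as $n+d$ and $d$. The first part of \eqref{simple} says that every homoclinic orbit is transverse within its energy level. This was known in the non-oscillatory regime $\sigma_2=-1$, $\beta\le1/4$; see \cite{BCSN}, and \cite{AT,BCT} for the quadratic equation.
\end{rem}

The idea of the proof is to use the known solutions $\phi$ and $\phi'$ to reduce the quadratic forms of $L_\mp$ to second order. Conservation of the spatial energy then supplies explicit test functions and positive supersolutions for the reduced forms. The test functions give the lower bounds on the indices. For the upper bounds we cut the line into pieces and use a different supersolution on each. Pointwise estimates on $\phi$ ensure that the boundary terms have the right signs.

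Section \ref{sec:setup} contains the pointwise estimates, and Section \ref{sec:forms} the identities for the quadratic forms. Theorem \ref{thm:index} is proved in Section \ref{sec:count}, apart from one estimate deferred to Appendix \ref{app}. Theorem \ref{thm:main} and Corollary \ref{cor:PQS} are proved in Sections \ref{sec:bound} and \ref{sec:PQS}. Section \ref{sec:end} describes what remains open.

\section{Set-up}\label{sec:setup}

The substitution $\phi(x)=\sqrt\beta\,\tilde\phi(\beta^{1/4}x)$ divides all spectra by $\beta$. We may therefore work with
\begin{equation}\label{SWE}
\phi''''+\sigma\phi''+f(\phi)=0,\qquad f(y)=y-y^3,\qquad \sigma=\sigma_2/\sqrt\beta<2 .
\end{equation}
Humps are now crests with $\phi^2\ge1$. Along a soliton the conserved energy vanishes:
\begin{equation}\label{energy}
2\phi'\phi'''-\phi''^2+\sigma\phi'^2+\phi^2-\tfrac12\phi^4=0 .
\end{equation}
Evaluating \eqref{energy} at the maximum of $|\phi|$ gives $\phi^2\le2$.

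Let $\cB_\sigma$ be the set of solutions of \eqref{SWE}--\eqref{energy} on $\R$ with $\phi^2\le2$. Its members are real analytic, and the only constant among them is $0$. By interpolation their derivatives are bounded, uniformly for bounded $\sigma$. Hence, if $\sigma_j\to\sigma$ and $\phi_j\in\cB_{\sigma_j}$, a subsequence converges in $C^\infty_{\rm loc}$ to a member of $\cB_\sigma$. We use translations and the symmetries $x\mapsto-x$, $\phi\mapsto-\phi$ freely.

Put $g(y)=y\sqrt{1-y^2/2}$, so that the last two terms of \eqref{energy} equal $g(\phi)^2$. We have
\[
gg'=f,\qquad g'(y)=\frac{1-y^2}{(1-y^2/2)^{1/2}}\le1,\qquad g''(y)=\frac{y(y^2-3)}{2(1-y^2/2)^{3/2}} .
\]
When no argument is shown, $f,g,g_1,g_2$ stand for $f(\phi),g(\phi),g'(\phi),g''(\phi)$. We also set
\[
\zeta=\phi'''+\sigma\phi',\qquad s=\phi'^2-\phi\phi'',\qquad \theta=1-\tfrac14\max(\sigma,0)^2 .
\]
Note that $\zeta'=-f$.

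\subsection{Pointwise bounds}

The first lemma uses two familiar devices. One is to factorise the operator and apply the maximum principle (compare \cite{AT,Pel}). The other is to take $\phi$ as the independent variable (see \cite{PT}).

\begin{lemma}\label{lem:bounds}
Let $\phi\in\cB_\sigma$.
\begin{enumerate}
\item[(i)] We have $\phi\phi''<0$ wherever $\phi^2\ge1$, and $\phi^2<2$ everywhere.
\item[(ii)] If $\sigma\le0$, then $\phi(\phi''-g)<0$ wherever $\phi^2\ge1/3$.
\item[(iii)] If $\sigma\le0$, then $\phi'^2\le1/2$ and $|\sigma|\phi'^2\le1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\ge\sqrt{2/3}$ and $y_r=2r^3/(3r^2-1)$. Choose $k,\alpha>0$ with $k^2-\alpha^2=\sigma$ and $k^2\alpha^2=3r^2-1$. The bounded function $U=\phi''+k^2(\phi-y_r)$ satisfies
\[
U''-\alpha^2U=(\phi-r)^2(\phi+2r).
\]
The right side is nonnegative and not identically zero, so $U<0$.

With $r=1$ we have $y_r=1$, which gives the first claim of (i). At a point with $\phi^2=2$ we would have $\phi'=0$, and then $\phi''=0$ by \eqref{energy}. This has just been excluded.

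For (ii) it remains to consider $1/\sqrt3\le\phi\le1$. Take $r=\sqrt{2/3}$. Then $k^2\le1$ and $y_r<1.089$, so $\phi''<0.512<\sqrt{5/18}\le g$.

For (iii), let $Z(y)=\frac12-\frac16y^4+\frac1{48}y^6$. For $y^2<2$ we have $Z>0$ and
\begin{align*}
ZZ''-\tfrac14Z'^2+g(y)^2&=y^4\left(-\tfrac3{16}+\tfrac29y^2-\tfrac5{48}y^4+\tfrac7{768}y^6\right)\\
&\le y^4\left(-\tfrac3{16}+\tfrac29y^2-\tfrac{11}{128}y^4\right)\le0 .
\end{align*}
By compactness, $\phi'(0)^2/Z(\phi(0))$ attains a maximum $\Lambda$ on $\cB_\sigma$. Suppose $\Lambda>1$, and write $\phi'^2=Y(\phi)$ near $x=0$ for a maximiser. Then \eqref{energy} gives
\[
YY''-\tfrac14Y'^2+g(y)^2=-\sigma Y\ge0 .
\]
Since $Y$ touches $\Lambda Z$ from below at $y_0=\phi(0)$, we get $0\le(1-\Lambda^2)g(y_0)^2$. Thus $y_0=0$. Now $Y(0)=\Lambda/2$, $Y'(0)=0$ and $Y''\ge-g(y)^2/Y$, so
\[
Y\ge\frac\Lambda2-\frac{y^4}{6\Lambda}+O(y^5).
\]
This contradicts $Y\le\Lambda Z$. Hence $\phi'^2\le Z(\phi)\le1/2$.

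Finally, a maximiser of $\phi'(0)^2$ on $\cB_\sigma$ has $\phi''=0$ and $\phi'\phi'''\le0$ at $0$. There \eqref{energy} gives $|\sigma|\phi'^2\le g^2\le1/2$.
\end{proof}

At a critical point of a nonzero $\phi\in\cB_\sigma$, \eqref{energy} gives $\phi''=\pm g$. So there are three possibilities: a crest, where $\phi''=-g\ne0$; an \emph{ordinary dip}, where $\phi''=g\neq0$; or a triple zero, where $\phi=\phi'=\phi''=0\ne\phi'''$. By Lemma \ref{lem:bounds}, dips satisfy $\phi^2<1$, and $\phi^2<1/3$ if $\sigma\le0$.

\begin{lemma}\label{lem:gap}
Let $\sigma\le0$, and let $h$ be a crest of a nonzero $\phi\in\cB_\sigma$, of height $A=|\phi(h)|$.
\begin{enumerate}
\item[(i)] Suppose $0<\phi(h)\le1$ and $\phi'''(h)\le0$. Then $\phi$ decreases to a zero $z>h$. On $[h,z]$ we have $\phi''\le-g(A)$ and $\phi'''\le\zeta\le0$, and
\[
\phi'(z)\zeta(z)\ge\tfrac43A^2-\tfrac{32}{35}A^4 .
\]
\item[(ii)] Either $A^2<1/20$ or $A^2>4/3$.
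\end{enumerate}
\end{lemma}

\begin{proof}
(i) While $\phi\ge0$ and $\phi'\le0$, we have $\zeta'\le0$. Hence $\phi'''=\zeta-\sigma\phi'\le\zeta\le0$ and $\phi''\le-g(A)$, so a zero $z$ is reached. Since $|\phi''|$ is nondecreasing on $[h,z]$, the quantity $\phi'^2$ is a convex function of $\phi$. Thus $\phi'^2\le\phi'(z)^2(1-\phi/A)$, and
\[
\phi'(z)\zeta(z)\ge|\phi'(z)|\int_h^zf\,dx\ge\int_0^A\frac{y-y^3}{\sqrt{1-y/A}}\,dy=\tfrac43A^2-\tfrac{32}{35}A^4 .
\]

(ii) By symmetry assume $\phi(h)>0$ and $\phi'''(h)\le0$. Let $\eta=2/(3\sqrt3)$. Then $y^3-y\le\eta$ for $y\le2/\sqrt3$, and $y^3-y\ge-\eta$ for $y\ge0$.

Suppose $1\le A^2\le4/3$, so that $g(A)\ge2/3$. While $\phi$ decreases we have $\phi'''(h+x)\le\zeta(h+x)\le\eta x$, and so $\phi'(h+x)\le-g(A)x+\eta x^3/6$. At $x=\sqrt{2g(A)/\eta}$ this gives $\phi'^2\ge8g(A)^3/(9\eta)>0.68$, contrary to Lemma \ref{lem:bounds}(iii).

Suppose $1/20\le A^2\le1$. Then $g(A)>0.22$, and $\phi'(z)\zeta(z)>0.064$ by (i). While $y(x)=-\phi(z+x)$ is nonnegative, we have $(y''+\sigma y)''\ge-\eta$ and $y''\ge y''+\sigma y$. Hence
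\[
y(x)\ge|\phi'(z)|x+\tfrac12g(A)x^2+\tfrac16|\zeta(z)|x^3-\tfrac1{24}\eta x^4 .
\]
At $x=3$ the right side exceeds $2\sqrt{13.5\cdot0.064}+0.99-1.3>1.5$. Its quotient by $x^4$ is decreasing, so it is positive on $(0,3]$ and the bound is valid up to $x=3$. This contradicts $\phi^2<2$.
\end{proof}

\begin{lemma}\label{lem:cap}
There is $\sigma_0\in(0,1)$ such that the following hold for $\sigma\le\sigma_0$ and $\phi\in\cB_\sigma$.
\begin{enumerate}
\item[(i)] We have $2\phi''/\phi+\sigma<0$ wherever $\phi^2\ge\theta$, and $\phi'\ne0$ wherever $\phi^2=\theta$.
\item[(ii)] If $\phi^2=\theta$ and $\phi\phi'<0$ at $x_0$, there is $x_1\ge x_0$ such that $s'(x_1)\le0$, while $\phi\ne0$ and $2\phi''/\phi+\sigma<0$ on $[x_0,x_1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\sigma\le0$, so that $\theta=1$. Part (i) follows from Lemmas \ref{lem:bounds}(i) and \ref{lem:gap}(ii). For (ii), take $\phi(x_0)=1$ and let $z$ be the first zero of $\phi\phi''$ after $x_0$.

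Suppose $\phi(z)>0$. Then $\phi''(z)=0$ and $\phi'''(z)\ge0$, so $s'(z)=-\phi\phi'''\le0$. If $\sigma<0$, take $x_1=z$. If $\sigma=0$, then \eqref{energy} shows that $s'(z)<0$, and we take $x_1$ slightly less than $z$.

Suppose $\phi(z)=0$. We claim that $s'<0$ somewhere in $[x_0,z)$. If not, $V=\phi'(z)^2=s(z)\ge s(x_0)>0$. By concavity $\phi'(x_0)^2=\tau V$ with $0<\tau<1$. At $x_0$, \eqref{energy} and Lemma \ref{lem:bounds}(iii) give the contradiction
\[
0\le2|\phi'|s'=s^2-\phi'^4-\sigma\phi'^2-\tfrac12\le\tfrac14(1-\tau^2)+\tfrac12\tau-\tfrac12=-\tfrac14(1-\tau)^2 .
\]

For $\sigma=0$ we have obtained the strict inequality $s'(x_1)<0$ in both cases. If no $\sigma_0$ existed, there would be counterexamples with $\sigma_j\downarrow0$. Translate the offending points to the origin and pass to a limit in $\cB_0$. The limit satisfies the conclusions with strict inequalities on a compact interval. So do the counterexamples for large $j$, which is absurd.
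\end{proof}

We set $\beta_*=\sigma_0^{-2}$.

\subsection{The flanks of a soliton}

From now on $\phi$ is a soliton. A \emph{flank} is a maximal open interval on which $\phi\phi'\ne0$. One end of a flank is a crest, and the other is a simple zero, a dip, or infinite. Define
\[
p=\frac{\phi''+g}{\phi'},\qquad q=\frac{\phi''-g}{\phi'},\qquad w=\tfrac12(\phi''-g)^2+\left(g_1+\tfrac\sigma2\right)\phi'^2 .
\]
Differentiating and using \eqref{energy}, we find
\begin{equation}\label{ric}
p'=g_1-\tfrac\sigma2-\tfrac12p^2,\qquad q'=-g_1-\tfrac\sigma2-\tfrac12q^2=-\frac{w}{\phi'^2},\qquad w'=pw+g_2\phi'^3 .
\end{equation}
At a crest $h$ the function $p$ is analytic with $p(h)=\phi'''(h)/\phi''(h)$, whereas $q\sim2/(x-h)$. If $\sigma\ge0$, every flank is bounded. Indeed $q'\le-\frac12(1+q^2)$ for large $|x|$, and this inequality has no solution on a half line.

\begin{lemma}\label{lem:flank}
On a flank with crest $h$,
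\begin{equation}\label{wpos}
w(x)\ge2g(\phi(h))^2\exp\Big(\int_h^xp\Big)>0 .
\end{equation}
If the other end of the flank is a simple zero, then $s>0$ on the closed flank.
\end{lemma}

\begin{proof}
Assume $\phi>0$ and $\phi'>0$ on the flank. By \eqref{ric}, $w\exp(-\int_h^xp)$ decreases to its value $2g^2$ at $h$. This is \eqref{wpos}.

For the second claim, note that $s>0$ at both ends. The function $m=\phi'/\phi$ runs from $+\infty$ to $0$, and $m'=-s/\phi^2$. In terms of $m$, \eqref{energy} is
\begin{equation}\label{meq}
2mm''-m'^2+4m^2m'+m^4+\sigma m^2+1-\tfrac12\phi^2=0 .
\end{equation}
Suppose $m'$ has a first zero $x_0$, so that $m''(x_0)\ge0$. If $m''(x_0)=0$, differentiating \eqref{meq} gives $m'''(x_0)>0$, which is incompatible with $m'<0$ to the left of $x_0$. So $x_0$ is a strict local minimum of $m$. Let $x_1$ be the first point at which $m$ returns to $m_0=m(x_0)>0$. Multiply \eqref{meq} by $m'/m^2$ and integrate to get
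\[
\frac{m'(x_1)^2}{m_0}+4\int_{x_0}^{x_1}m'^2\,dx+\int_{x_0}^{x_1}\phi\phi'\Big(\frac1{m_0}-\frac1m\Big)dx=0 .
\]
The left side is positive, a contradiction.
\end{proof}

\section{A Wronskian approach to the quadratic forms}\label{sec:forms}

Let $H_\pm=-L_\pm$, so that $P$ and $Q$ count the negative eigenvalues of $H_+$ and $H_-$. Both operators have essential spectrum $[\theta,\infty)$. Their quadratic forms on $H^2(\R)$ are
\[
H_\pm[u]=\int_\R e_\pm[u]\,dx,\qquad e_\pm[u]=u''^2-\sigma u'^2+(1-\mu_\pm\phi^2)u^2,
\]
where $\mu_+=3$ and $\mu_-=1$. Their kernels contain $\chi_+=\phi'$ and $\chi_-=\phi$. We omit the subscript in statements that hold for both signs.

\subsection{Localising the forms}

Put
\[
W=\chi u'-\chi'u,\qquad B[u]=\chi''\Big(\frac{u^2}\chi\Big)'-(\chi'''+\sigma\chi')\frac{u^2}\chi .
\]
Where $\chi\ne0$, the classical fourth-order Picone identity (see, for instance, \cite{Dun}) reads
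\begin{equation}\label{picone}
e[u]=\frac{W'^2-(2\chi''/\chi+\sigma)W^2}{\chi^2}+B[u]'
=\frac{W\,\cT W}{\chi^2}+\Big(B[u]+\frac{WW'}{\chi^2}\Big)',
\end{equation}
where $\cT W=-W''+2(\chi'/\chi)W'-(2\chi''/\chi+\sigma)W$. It is verified by expanding and using $H\chi=0$.

Call a closed interval $J$ \emph{admissible} if $\chi\ne0$ at its finite endpoints. For such $J$ define
\[
R^J[u]=\int_Je[u]\,dx-\big[B[u]\big]_{\partial J},
\]
with no contribution from infinite endpoints. These forms are additive over adjacent intervals, and $R^\R=H$. For a constant $k$, and with $v=2ku+k^2\chi$,
\begin{equation}\label{shift}
B[u+k\chi]-B[u]=\chi''v'-(\chi'''+\sigma\chi')v .
\end{equation}
The right side has no singularities, and its derivative is $e[u+k\chi]-e[u]$. Hence $R^J[u+k\chi]=R^J[u]$.

\begin{lemma}\label{lem:low}
Let $J$ be admissible, with $\mu\phi^2\le\theta$ on $J$. Suppose that $J$ is a half line, or that $u/\chi$ has the same value at both ends of $J$. Then $R^J[u]\ge0$, with equality only if $u$ is a multiple of $\chi$ on $J$.
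\end{lemma}

\begin{proof}
Subtract a multiple of $\chi$ so that $u$, and hence $B[u]$, vanishes on $\partial J$. If $\sigma>0$, we have $\int_J(u''^2-\sigma u'^2)=\int_J\big((u''+\frac\sigma2u)^2-\frac{\sigma^2}4u^2\big)$. So for every $\sigma$ we get $R^J[u]\ge\int_J(\theta-\mu\phi^2)u^2$.
\end{proof}

Upper bounds on the indices will come from the following observation.

\begin{lemma}\label{lem:count}
Suppose there are $k$ linear conditions and an interval $I$ with the following property. Every smooth $u\in H^2(\R)$ satisfying the conditions has $H[u]\ge0$, with equality only if $u$ is a multiple of $\chi$ on $I$. Then $H$ has at most $k+1$ nonpositive eigenvalues, with multiplicity.
\end{lemma}

\begin{proof}
The span of the corresponding eigenfunctions consists of real analytic functions with $H[u]\le0$. Those that satisfy the $k$ conditions are multiples of $\chi$ on $I$, hence on $\R$.
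\end{proof}

\subsection{Three identities}

The next identities depend on \eqref{energy}. Write $\nu=\phi''\phi'''+\phi'f$. If $u=\phi'\omega$ with $\omega$ smooth, then $W=\phi'^2\omega'$. Completing the square $(W'-qW)^2$ in \eqref{picone} and using \eqref{ric} gives
\begin{equation}\label{lap}
e_+[u]=\big(\phi'\omega''+(\phi''+g)\omega'\big)^2+w\,\omega'^2+C[u]',
\end{equation}
where
\begin{equation}\label{Cdef}
C[u]=B_+[u]+\phi'(\phi''-g)\omega'^2,\qquad B_+[u]=\nu\omega^2+2\phi'\phi'''\omega\omega' .
\end{equation}
Since $w\ge0$, we have $e_+[u]\ge C[u]'$. This is an infinitesimal form of the twist property studied by van den Berg and Vandervorst \cite{vdBV}.

Where $s\ne0$, define functions $a,b,c$ by
\[
u=a\phi+b\phi',\qquad u'=a\phi'+b\phi'',\qquad u''=a\phi''+b\phi'''+c .
\]
Then $a'=\phi'c/s$ and $b'=-\phi c/s$. Put $\Psi=\phi'\phi''-\phi\zeta$, $\Xi=\phi'\phi'''+\phi f$ and
\[
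S_+[u]=\Psi a^2+2\Xi ab+\nu b^2,\qquad S_-[u]=S_+[u]+\phi^4ab+\tfrac12\phi^3\phi'b^2 .
\]
Equation \eqref{SWE} gives $\Psi'=e_+[\phi]+2\phi^4$, $\Xi'=e_+(\phi,\phi')$ and $\nu'=e_+[\phi']$, where $e_+(\cdot,\cdot)$ is the polarised density. Using \eqref{energy} we also get $\phi'\Psi-\phi\Xi=s\phi''+\frac12\phi^5$ and $\phi'\Xi-\phi\nu=s\phi'''$. Differentiating $S_\pm$ therefore yields
\begin{align}
e_+[u]&=c^2-\phi^5ac/s-2\phi^4a^2+S_+[u]',\label{idplus}\\
e_-[u]&=c^2+\tfrac12\phi^2s\,b^2+S_-[u]' .\label{idminus}
\end{align}

We record how the boundary forms are related. Under $u\mapsto u+k\chi_\pm$, the form $S_\pm$ changes by the right side of \eqref{shift}, just as $B_\pm$ does. Comparing $S_-$ and $B_-$ on functions that vanish at the point in question, we find
\begin{equation}\label{SB}
S_-[u]-B_-[u]=ss'b^2/\phi^2\qquad\text{where }\phi s\ne0 .
\end{equation}
Finally let $u=\phi'\omega$. At a simple zero of $\phi$ we have $(a,b)=(\omega',\omega)$. At a crest or an ordinary dip we have $(a,b)=(0,\omega)$. Hence
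\begin{equation}\label{match}
C=S_+\ \text{at simple zeros},\qquad C=S_+=S_-\ \text{at crests and ordinary dips}.
\end{equation}

\section{Counting eigenvalues for $L_+$ and $L_-$ via humps and dips}\label{sec:count}

\subsection{The lower bounds}

\begin{lemma}\label{lem:lower}
For every $\sigma<2$ we have $P\ge n+d$ and $Q\ge d$. In particular $d$ is finite.
\end{lemma}

\begin{proof}
Say that $u\in H^2(\R)$ is \emph{carried} by a compact interval $J$ if it is a multiple of $\chi$ on each component of $\R\setminus J$. Functions carried by intervals with disjoint interiors are $H$-orthogonal, since subtracting multiples of $\chi$ separates their supports. If $J$ is admissible and $u\in H^2(J)$ has $W=0$ on $\partial J$, then $u$ extends to a function carried by $J$, and $H[u]=R^J[u]$.

For $H_+$ we construct a function with $H_+[u]<0$ at each hump and each dip. For $H_-$ we construct one at each dip. For a hump or an ordinary dip, the carrier lies in the closure of the component of $\{\phi''\ne0\}$ containing that point. This closure is compact and contains no other critical point. For a triple zero, the carrier is an arbitrarily small neighbourhood. Any finite number of carriers can thus be taken with disjoint interiors, and the lemma follows.

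\emph{Humps.} Let $\phi(h)=A\ge1$. Let $J$ be the closure of the component of $\{\phi''<0\}$ containing $h$, and take $u=1$ on $J$. Then $W=-\phi''=0$ and $B_+[u]=f/\phi'$ on $\partial J$. Consider one half of $J$, with endpoint $x_0$, and use $y=\phi$ as the variable. Put $y_0=\phi(x_0)$, $v_0=|\phi'(x_0)|$ and $\Omega(y)=1/|\phi'|-1/v_0$. This half contributes
\[
\int_{y_0}^A\frac{f'(y)}{|\phi'|}\,dy+\frac{f(y_0)}{v_0}
=\frac{f(A)}{v_0}+\int_{y_0}^A\Omega'(y)\big(f(A)-f(y)\big)\,dy
\]
to $R_+^J[u]$. Here $f(A)\le0$ and $\Omega'>0$.

If $\sigma\le0$, then $A>2/\sqrt3$ by Lemma \ref{lem:gap}. So $f(A)<f(y)$ for all $y<A$, and the contribution is negative. If $\sigma>0$, we integrate by parts once more, using $\Omega'(y_0)=0$. The last integral becomes
\[
-\frac14\int_{y_0}^A\Omega''(y)(A-y)^2\big((A+y)^2+2A^2-2\big)\,dy .
\]
It is negative, because \eqref{energy} gives $\Omega''=(5\phi''^2+\sigma\phi'^2+g^2)/(2|\phi'|^5)>0$. No boundary terms arise at $y=A$, where $\Omega=O((A-y)^{-1/2})$ and $\Omega'=O((A-y)^{-3/2})$.

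\emph{Ordinary dips.} Let $x_0$ be a dip with $\phi(x_0)>0$, and let $I$ be the component of $\{\phi''>0\}$ containing it. By Lemma \ref{lem:bounds}(i), $0<\phi<1$ on $I$. The functions $s$ and $K=g_1\phi'^2-g\phi''$ are therefore negative at $x_0$ and nonnegative on $\partial I$.

For $H_-$, let $J\subset\bar I$ be the closure of the component of $\{s<0\}$ containing $x_0$, and take $u=\phi'$. Then $W=-s$, and \eqref{SWE}--\eqref{energy} give $\cT_-s=\phi^4/2$. By \eqref{picone}, $R_-^J[u]=\frac12\int_J\phi^2s<0$.

For $H_+$, let $J\subset\bar I$ be the closure of the component of $\{K<0\}$ containing $x_0$. In its interior put
\[
W=\gamma K,\qquad \gamma(x)=\exp\Big(-\int_{x_0}^x\frac{g_2\phi'^3}{K}\Big)\in(0,1].
\]
Then $W'=\gamma(g_1\phi'\phi''-g\phi''')$, so $W$ is Lipschitz and vanishes on $\partial J$. At $x_0$ we have $W'/W=\phi'''/\phi''$, which says that $W/\phi'^2$ has no residue there. Hence $u=\phi'\int W/\phi'^2$ is analytic inside $J$, lies in $H^2(J)$, and has Wronskian $W$. Differentiating $W'$ and using \eqref{SWE}--\eqref{energy}, we obtain
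\[
\frac{W\,\cT_+W}{\phi'^2}=\gamma^2gg_2\,(\phi''^2-\phi'\phi''')=\gamma^2gg_2\,(w-K)<0 ,
\]
where the sign comes from Lemma \ref{lem:flank}. This expression is analytic at $x_0$. By \eqref{picone}, the meromorphic function $B_+[u]+WW'/\phi'^2$ therefore has no pole at $x_0$. Integrating \eqref{picone} over $J$ gives $R_+^J[u]<0$.

\emph{Triple zeros.} At a triple zero $x_0$ we have $\chi=\chi'=0$ for both signs. So $u_0=\chi\mathbf 1_{(x_0,\infty)}$ lies in $H^2(\R)$, and $H[u_0]=0$. Moreover $H(u_0,v)=\chi'''(x_0)v(x_0)-\chi''(x_0)v'(x_0)$ is a nonzero functional of $v$. Hence $H[u_0+v]<0$ for a suitable small $v$ supported as near to $x_0$ as we wish.
\end{proof}

\subsection{The upper bounds for $L_-$}

\begin{lemma}\label{lem:Q}
If $\sigma\le\sigma_0$, then $Q=d$ and $\ker L_-=\spn\{\phi\}$. If $\sigma\le0$, then also $d\le n-1$.
\end{lemma}

\begin{proof}
The set $\{\phi^2\ge\theta\}$ is nonempty, since $0=H_-[\phi]\ge\int(\theta-\phi^2)\phi^2$. By Lemma \ref{lem:cap}(i) it is a finite union of compact intervals, which we call \emph{peaks}. The closures of the complementary intervals are two \emph{tails} and finitely many \emph{valleys}. Let $d_0\le d$ be the number of valleys containing a dip. On each of these we require that $u/\phi$ take equal values at the two ends. By Lemma \ref{lem:low}, $R_-[u]\ge0$ on these valleys and on the tails.

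What remains is a union of intervals $[l,r]$ that begin and end with a peak and contain no dip. If $[l,r]$ is a single peak, then $R_-^{[l,r]}[u]\ge0$ by \eqref{picone} and Lemma \ref{lem:cap}(i).

Otherwise, apply Lemma \ref{lem:cap}(ii) at the right end of the first peak, and its reflection at the left end of the last. We obtain points $x_1,x_2$ with $s'(x_1)\le0\le s'(x_2)$, such that $\phi\ne0$ and $2\phi''/\phi+\sigma<0$ on $[l,x_1]$ and on $[x_2,r]$. As there is no dip, $\phi$ vanishes somewhere between the two peaks, so $x_1<x_2$. By \eqref{picone}, $R_-[u]\ge0$ on $[l,x_1]$ and on $[x_2,r]$. On $[x_1,x_2]$ we have $s>0$ by Lemma \ref{lem:flank}. So \eqref{idminus} and \eqref{SB} give
\[
R_-^{[x_1,x_2]}[u]\ge\big[ss'b^2/\phi^2\big]_{x_1}^{x_2}\ge0 .
\]

Thus $H_-[u]\ge0$, with equality only if $u$ is a multiple of $\phi$ on each tail. Lemma \ref{lem:count} gives $Q+\dim\ker L_-\le d_0+1$. Since $Q\ge d\ge d_0$, we conclude that $Q=d=d_0$ and that the kernel is simple. For $\sigma\le0$ each peak contains exactly one hump, so there are $n-1$ valleys.
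\end{proof}

\begin{lemma}\label{lem:Q2}
If $0<\sigma<2$, then $Q+\dim\ker L_-\le2d+1$.
\end{lemma}

\begin{proof}
We impose two conditions for each dip. At an ordinary dip, we require that $u/\phi$ have the same value there as at the two neighbouring crests. At a triple zero, we require $u=u'=0$, and we interpret $S_-[u]$ as $0$ there. Let $u\in C_c^\infty(\R)$ satisfy these conditions.

Let $J$ be a closed flank that ends at a dip. The quantity $\int_Je_-[u]-[S_-[u]]_{\partial J}$ is unchanged if we subtract a multiple of $\phi$ from $u$. We can therefore arrange that $u=\phi'\omega$ with $\omega$ smooth on $J$. Then $S_-=C$ on $\partial J$, by \eqref{match} and because $C=0$ at a triple zero. Since $e_-\ge e_+$, the quantity is nonnegative by \eqref{lap}.

All other flanks end at simple zeros. So $s>0$ on their closures, and \eqref{idminus} applies. Fix a compact interval $I$ inside one of these flanks. Adding up the pieces gives $H_-[u]\ge\frac12\int_I\phi^2sb^2$. By density this holds for every $u\in H^2(\R)$ satisfying the $2d$ conditions. If $b=0$ on $I$, then $u$ is a multiple of $\phi$ there. Now apply Lemma \ref{lem:count}.
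\end{proof}

\subsection{The upper bound for $L_+$}

The delicate point is to pass the small crests between two humps without imposing any condition on $u$. It is enough to pass one of them. The following lemma does this, and is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:small}
Let $\sigma\le0$. Let $z<\tilde z$ be consecutive zeros of $\phi$, both simple, with a single critical point $h$ between them. Suppose that $\phi(h)^2<1/20$, that $p(h)\ge0$, and that $p\le2$ on $[z,\tilde z]$. Then, for every smooth $u$,
\[
S_+[u](z)+\int_z^{\tilde z}e_+[u]\,dx\ge0 .
\]
\end{lemma}

\begin{lemma}\label{lem:P}
If $\sigma\le0$, then $P+\dim\ker L_+\le n+d+1$.
\end{lemma}

\begin{proof}
Let $h_1<\dots<h_n$ be the humps. By Lemmas \ref{lem:bounds} and \ref{lem:gap}, the set $\{\phi^2\ge1/3\}$ consists of $n$ intervals $[l_i,r_i]$, and $h_i$ is the only critical point in $[l_i,r_i]$. We require that $u(h_i)=0$ for all $i$. If $[r_i,l_{i+1}]$ contains a dip, we also require that $u/\phi'$ take equal values at its ends. These are at most $n+d$ conditions. We suppress the argument $u$ in the forms below.

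By Lemma \ref{lem:bounds}(ii) and \eqref{Cdef}, $C\le B_+$ at $l_i$ and $C\ge B_+$ at $r_i$. So \eqref{lap} gives
\begin{equation}\label{sides}
\int_{l_i}^{h_i}e_+\ge C(h_i)-B_+(l_i),\qquad \int_{h_i}^{r_i}e_+\ge B_+(r_i)-C(h_i).
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_{h_i}^{h_{i+1}}e_+\ge C(h_{i+1})-C(h_i),\qquad 1\le i<n .
\end{equation}
Granting this, summation yields $H_+[u]\ge R_+^{(-\infty,l_1]}[u]+R_+^{[r_n,\infty)}[u]$. Lemmas \ref{lem:low} and \ref{lem:count} then finish the proof.

If $[r_i,l_{i+1}]$ contains a dip, then \eqref{claim} follows from \eqref{sides} and Lemma \ref{lem:low}. Suppose it contains none. Then $p$ is smooth on $[h_i,h_{i+1}]$, and crests alternate with simple zeros there.

We first bound $p$. Between $h_i$ and the next crest, $q$ runs from $+\infty$ to $-\infty$. This forces $\sigma>-2$, since otherwise \eqref{ric} gives $q'\ge-q^2/2$ and $q$ stays positive. Assume $\phi(h_i)>0$, and let $x_0$ be the first point after $h_i$ with $\phi=1$. Suppose $p(x_0)\ge0$. Since $p'\ge-p^2/2$ where $\phi^2\le1$, we have $p\ge0$ up to the next zero. There $\phi''=p\phi'-g\le-\phi/\sqrt2$, so $\phi'^2\ge1/\sqrt2$ at that zero. This contradicts Lemma \ref{lem:bounds}(iii). Hence $p(x_0)<0$, and $p'<2-p^2/2$ gives $p<2$ on $[x_0,h_{i+1}]$. By reflection, $p>-2$ between $h_i$ and the last zero before $h_{i+1}$.

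Let $z$ be the first zero after the last crest in $(h_i,h_{i+1})$ at which $p<0$. If there is no such crest, let $z$ be the first zero after $h_i$. We show that
\begin{equation}\label{half}
\int_z^{h_{i+1}}e_+\ge C(h_{i+1})-S_+(z).
\end{equation}
If the crest following $z$ is $h_{i+1}$, this follows from \eqref{lap} and \eqref{match}. Otherwise that crest has $p\ge0$ and $\phi^2<1/20$, so Lemma \ref{lem:small} applies between $z$ and the next zero $\tilde z$. The quantity
\[
S_+(z)+\int_z^{l_{i+1}}e_+-B_+(l_{i+1})
\]
is unchanged when a multiple of $\phi'$ is added to $u$. In evaluating it we may therefore assume $u(l_{i+1})=0$. It is then nonnegative by Lemma \ref{lem:small}, because $e_+\ge0$ on $[\tilde z,l_{i+1}]$. Together with \eqref{sides}, this proves \eqref{half}.

The crest preceding $z$ either is $h_i$ or has $p<0$. Reflection reverses the signs of $p$, $C$ and $S_+$. So the same argument gives $\int_{h_i}^ze_+\ge S_+(z)-C(h_i)$. Adding this to \eqref{half} proves \eqref{claim}.
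\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Part (a) follows from Lemmas \ref{lem:lower}, \ref{lem:Q} and \ref{lem:P}. Part (b) follows from Lemmas \ref{lem:lower}, \ref{lem:Q} and \ref{lem:Q2}, since $\beta\ge\beta_*$ means $\sigma\le\sigma_0$.
\end{proof}

\section{Proving the lower bound}\label{sec:bound}

The passage from Morse indices to real eigenvalues is due to Jones \cite{J} and Grillakis \cite{G}. We include a short proof of a version that needs no information about the generalised kernel of $N$.

\begin{lemma}\label{lem:JG}
For every soliton, $n_+(N)\ge P-Q-\dim\ker L_-$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\partial_x^4+\sigma\partial_x^2+1\ge\theta>0$. For $(\lambda,\tau)\in[0,7]\times[0,1]$ consider
\[
\mathcal M(\lambda,\tau)=\begin{pmatrix}\mathcal A-3\tau\phi^2&\lambda\\ \lambda&-\mathcal A+\tau\phi^2\end{pmatrix}
\]
with domain $H^4(\R)\times H^4(\R)$. Then $\ker\mathcal M(\lambda,1)=\ker(N-\lambda)$. We have $\mathcal M(\lambda,0)^2=\mathcal A^2+\lambda^2$, and the terms involving $\phi$ are relatively compact with norm at most $6$. So $\mathcal M$ is a continuous family of selfadjoint Fredholm operators, invertible when $\tau=0$ and when $\lambda=7$.

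The spectral flow along a path is the net number of eigenvalues that pass from $(-\infty,0)$ to $[0,\infty)$. It is additive and vanishes on contractible loops \cite{BLP}. On the side $\lambda=0$ the family is diagonal, and the flow as $\tau$ increases is $-P+Q+\dim\ker L_-$. Hence the flow along $\tau=1$, as $\lambda$ increases, is $P-Q-\dim\ker L_-$.

We may assume that $n_+(N)$ is finite, so that this side has finitely many singular points. The initial point $\lambda=0$ contributes at most $0$. Each $\lambda>0$ contributes at most $\dim\ker(N-\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:index}, $P\ge n+d$. The number $Q+\dim\ker L_-$ equals $d+1$ when $\sigma\le\sigma_0$, and is at most $2d+1$ otherwise. Now apply Lemma \ref{lem:JG}.
\end{proof}

\section{Application: pure quartic solitons}\label{sec:PQS}

For $\sigma=0$, scaling determines the sign in the Vakhitov--Kolokolov criterion, and a standard argument supplies the matching upper bound.

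\begin{proof}[Proof of Corollary \ref{cor:PQS}]
Let $d=0$. By Theorem \ref{thm:index}, $H_-\ge0$ and $P=n$. The function $\hat u=x\phi'+2\phi$ satisfies $H_+\hat u=-4\phi$ and $H_+[\hat u]=-6\|\phi\|_{L^2}^2<0$. Its $H_+$-orthogonal complement is $\phi^\perp$. So $H_+$ has negative index $n-1$ on $\phi^\perp$.

The operator $N$ is a relatively compact perturbation of a skew-adjoint operator. Its spectrum in $\operatorname{Re}\lambda>0$ therefore consists of eigenvalues. An eigenvector $(u,v)$ satisfies $H_-v=\lambda u$ and $H_+u=-\lambda v$. Thus $0\ne u\in\phi^\perp$ and $H_-[v]>0$, and taking inner products gives
\[
H_+[u]=-(\lambda/\bar\lambda)H_-[v].
\]
It follows that $\lambda$ is real and $H_+[u]<0$. For real eigenvectors with distinct positive eigenvalues, the symmetry of $H_\mp$ gives
\[
\lambda_1\langle u_1,v_2\rangle=\lambda_2\langle v_1,u_2\rangle,\qquad \lambda_1\langle v_1,u_2\rangle=\lambda_2\langle u_1,v_2\rangle .
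\]
Both inner products vanish, so $H_+(u_1,u_2)=0$. Hence $n_+(N)\le n-1$, and Theorem \ref{thm:main} gives equality.

If $n=1$, then $d=0$ by Theorem \ref{thm:index}(a), so the soliton is spectrally stable. Otherwise $n\ge2$, and it is unstable by Theorem \ref{thm:main}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For $\sigma_2=1$ and $1/4<\beta<\beta_*$ our results are incomplete. They prove instability when $d\le n-2$, in particular for all multi-hump solitons without dips, but they do not decide the case $d\ge n-1$. The constant $\beta_*$ comes from compactness and is not explicit. Any range of $\sigma$ on which the conclusions of Lemma \ref{lem:cap} can be verified is a range on which \eqref{main} holds. As $\beta\downarrow1/4$ there are solitons of small amplitude, so a different notion of hump would be needed in that limit.

When $\sigma_2\le0$, each dip raises both $P$ and $Q$ by one, and so does not affect \eqref{main}. We have not located the additional eigenvalues of $N$ associated with dips. For widely separated pulses, the analysis of \cite{PA} finds $n-1$ real and $n-1$ imaginary pairs of interaction eigenvalues. We do not know whether equality holds in \eqref{main} for every soliton.

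\appendix
\section{Passing a small crest}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Assume $\phi>0$ on $(z,\tilde z)$, and let $A=\phi(h)$. On $[z,\tilde z]$ we have $g\ge0.98\phi$, and $s>0$ by Lemma \ref{lem:flank}. Let $M$ be the maximum of $|a|$ there. For a subinterval $J$ put
\[
E^J[u]=\int_Je_+[u]-\big[S_+[u]\big]_{\partial J}=\int_J\Big(c^2-\frac{\phi^5ac}s-2\phi^4a^2\Big),
\]
where we used \eqref{idplus}. We must show that $E^{[z,h]}[u]+E^{[h,\tilde z]}[u]+S_+[u](\tilde z)\ge0$.

\emph{Step 1: the rising flank.} Write $u=a_0\phi+\phi'\omega$, with $a_0=a(h)$ and $\omega$ smooth. Then $a=a_0+a_1$, where $a_1=\phi'^2\omega'/s$, and $c/s=a_1'/\phi'$. Integration by parts gives
\[
-\int_z^h\Big(\frac{\phi^5a_1'}{\phi'}+4\phi^4a_1\Big)=\int_z^h\frac{\phi^4s\,a_1}{\phi'^2}=\int_z^h\phi^4\omega' .
\]
Also $E^{[z,h]}[\phi'\omega]\ge\int_z^hw\omega'^2$, by \eqref{lap} and \eqref{match}. Therefore
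\[
E^{[z,h]}[u]\ge\int_z^h\big(w\omega'^2+a_0\phi^4\omega'-2a_0^2\phi^4\big)\ge-M^2\int_z^h\Big(2\phi^4+\frac{\phi^8}{4w}\Big).
\]
Put $\xi=h-x$ and $m=\phi'/\phi\ge0$. Then $dm/d\xi=m^2-pm+g/\phi\ge0.98-2m$, so $m\ge0.49(1-e^{-2\xi})$. Integrating this, and using \eqref{wpos}, we get
\[
\phi\le Ae^{-0.49\max(\xi-1/2,\,0)},\qquad w\ge1.9A^2e^{-2\xi}.
\]
Consequently
\[
\int_z^h\phi^4\le\Big(\frac12+\frac1{1.96}\Big)A^4\le1.02A^4,\qquad
\int_z^h\frac{\phi^8}w\le\frac{A^6}{1.9}\Big(\frac{e-1}2+\frac e{1.92}\Big)\le1.2A^6 .
\]
Since $A^2<1/20$, we obtain $E^{[z,h]}[u]\ge-2.1A^4M^2$.

\emph{Step 2: the falling flank.} The assumption $p(h)\ge0$ means $\phi'''(h)\le0$, so Lemma \ref{lem:gap}(i) applies. It gives $\phi''\le-0.98A$ on $[h,\tilde z]$. Hence $\tilde z-h\le1.43$ and $\phi'^2\ge1.96A(A-\phi)$, and so
\[
s\ge0.98A^2+\tfrac12\phi'^2,\qquad \int_h^{\tilde z}\frac{\phi'^2}{s^2}\le\frac{1.43}{1.96A^2}\le\frac3{4A^2}.
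\]
Using $|\phi^5ac/s|\le c^2/4+\phi^{10}a^2/s^2$, we find
\[
E^{[h,\tilde z]}[u]\ge\frac34\int_h^{\tilde z}c^2-1.43\Big(2+\frac{A^2}{0.98^2}\Big)A^4M^2\ge\frac34\int_h^{\tilde z}c^2-3A^4M^2 .
\]

\emph{Step 3: the boundary term.} At $\tilde z$ the numbers $\phi',\phi'',\phi''',\zeta$ are all negative, and $0<p=\phi''/\phi'\le2$. Moreover $\phi''^2-\phi'\phi'''=\phi'\zeta$ there, by \eqref{energy}. Minimising over $b$ and using Lemma \ref{lem:gap}(i),
\[
S_+[u](\tilde z)=\phi'\phi''a^2+2\phi'\phi'''ab+\phi''\phi'''b^2\ge\frac{\phi'\zeta}p\,a^2\ge\tfrac12A^2a(\tilde z)^2 .
\]

Steps 1 and 2 used $M$ only to bound $|a|$ on $[h,\tilde z]$. They therefore hold with $M$ replaced by $M_1=\max_{[h,\tilde z]}|a|$. Since $a'=\phi'c/s$, the Cauchy--Schwarz inequality gives
\[
M_1^2\le\Big(|a(\tilde z)|+\int_h^{\tilde z}\frac{|\phi'c|}s\Big)^2\le\frac3{A^2}\Big(\tfrac12A^2a(\tilde z)^2+\frac34\int_h^{\tilde z}c^2\Big).
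\]
The sum of the three contributions is thus at least $(A^2/3-5.1A^4)M_1^2$. This is nonnegative because $A^2<1/20$.
\end{proof}

\end{document}
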